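\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wrho}{\widehat{\rho}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Frac}{Frac}

\title{Bounding resurgence by multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resurgence of an ideal in a regular ring is at most its big height $h$. Bisui, H\`a, and Mahato recently proved that the inequality is strict for radical ideals with $h\ge 2$. We bound the gap in terms of the multiplicity $e$. First, every ideal in a polynomial ring with $h\ge2$ has asymptotic resurgence at most $h-1/e$. This makes the stable Harbourne containment effective, and the same argument gives strict inequality for non-radical ideals in arbitrary regular rings. Second, for radical Cohen--Macaulay ideals we improve the bound to $h-(h-1)e^{-1/(h-1)}$, which is at most $1+\log e$. This bound is best possible for infinitely many pairs $(h,e)$, its exponent is best possible for every $h$, and it fails without the Cohen--Macaulay hypothesis.
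\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper ideal of a regular ring $R$. Our main case is the polynomial ring $R=K[x_1,\ldots,x_n]$ over an algebraically closed field $K$. The \textit{symbolic power} $I^{(s)}$ consists of those $f\in R$ with $cf\in I^s$ for some nonzerodivisor $c$ on $R/I$. If $h$ is the \textit{big height} of $I$, the largest height of an associated prime, then $I^{(hr)}\subset I^r$ for all $r$. This \textit{uniform containment} is due, in increasing generality, to Ein, Lazarsfeld, and Smith~\cite{ELS01}, Hochster and Huneke~\cite{HH02}, Ma and Schwede~\cite{MS18}, and Murayama (see~\cite[Theorem~A]{Mur22}).

How far $h$ can be lowered for a given ideal is measured by the \textit{resurgence}~\cite{BH10} and the \textit{asymptotic resurgence}~\cite{GHV13},
\[
\rho(I)=\sup\left\{\frac sr \;\middle|\; I^{(s)}\not\subset I^r\right\},\qquad
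\wrho(I)=\sup\left\{\frac sr \;\middle|\; I^{(st)}\not\subset I^{rt}\text{ for all }t\gg0\right\}.
\]
They satisfy $\wrho(I)\le\rho(I)\le h$. Following Grifo, Huneke, and Mukundan~\cite{GHM20}, we say that $I$ has \textit{expected resurgence} if $\rho(I)<h$. Such an ideal satisfies the \textit{stable Harbourne containment} $I^{(hr-h+1)}\subset I^r$ for $r\gg0$, conjectured by Grifo~\cite{G18} for radical ideals.

DiPasquale and Drabkin~\cite{DD20} used $\wrho$ to prove two results about $\rho$. They showed that $\rho(I)$ is rational when the symbolic Rees algebra is Noetherian. They also bounded $\wrho(I)$ away from $h$, for radical $I$, under the hypothesis that $I^{(hr-h)}\subset\overline{I^r}$ for some $r$. They verified this hypothesis for squarefree monomial ideals with $h\ge 2$, obtaining $\wrho(I)\le h-1/n$. Very recently Bisui, H\`a, and Mahato~\cite[Theorem~1.2]{BHM26} proved that every radical ideal with $h\ge2$ in a regular ring has expected resurgence. Their theorem is qualitative: it does not estimate $h-\rho(I)$ or say where the stable containment begins. No estimate can depend on $R$ and $h$ alone, since ideals of points in $\PP^h$ can have resurgence arbitrarily close to $h$~\cite{BH10}.

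We show that the gap is controlled by the multiplicity, with no containment assumed. Let $e$ be the largest multiplicity of $R/I$ at a point. For a homogeneous unmixed ideal this is the degree, and for mixed ideals we use the arithmetic multiplicity. In Theorem~\ref{thm:general} we prove that \textit{every} ideal of $K[x_1,\ldots,x_n]$ with $h\ge2$ satisfies
\[
\wrho(I)\le h-\frac1e,\qquad \rho(I)\le h-\frac1{hne},\qquad I^{(hr-h+1)}\subset I^r\ \text{ for } r\ge hne .
\]
The same method shows that every ideal with $h\ge2$ in every regular ring has expected resurgence (Theorem~\ref{thm:regular}). This removes the radical hypothesis from~\cite[Theorem~1.2]{BHM26}.

Our main result, Theorem~\ref{thm:main}, concerns radical ideals with $R/I$ Cohen--Macaulay, such as ideals of points in projective space. For these we prove
\begin{equation}\label{eq:main}
\wrho(I)\ \le\ h-(h-1)\,e^{-1/(h-1)}\ \le\ 1+\log e ,
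\end{equation}
where $\log$ is the natural logarithm. In characteristic zero, the first inequality is best possible whenever $e=a^{h-1}$ with $a$ dividing $h-1$. For every $a\ge2$, the bound $h-(h-1)/a$ is within $1/a$ of the optimum (Theorem~\ref{thm:sharp}). The Cohen--Macaulay hypothesis cannot be dropped (Example~\ref{ex:nonCM}). For homogeneous radical unmixed ideals, however, dropping it costs at most a factor of three in the gap.

Both bounds come from one idea. To test whether $f\in I^{(s)}$ is integral over $I^r$ along an arc, we multiply a power of $f$ by the equation of a cone which contains $V(I)$ and has its vertex on the arc. The cone supplies part of the vanishing that the proof of uniform containment requires. If its equation is suitably chosen, it can afterwards be cancelled at no cost.

Section~\ref{sec:background} reduces the problem to an inequality for valuations. Section~\ref{sec:expected} treats arbitrary ideals, and Section~\ref{sec:main} proves~\eqref{eq:main} and its sharpness. Section~\ref{sec:remarks} contains further remarks, including an extension of the rationality theorem of~\cite{DD20} to all Noetherian domains, and the questions we leave open.

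\section{Resurgence, arcs, and multiplicity}\label{sec:background}

Throughout, $h\ge2$ is the big height of $I$. In this section and the next, any larger integer would serve as well. Our reference for integral closure is~\cite{HS06}. By the Brian\c{c}on--Skoda theorem~\cite[Theorem~13.3.3]{HS06} there is an integer $b\ge 0$ with $\overline{I^{r+b}}\subset I^r$ for all $r$. In $K[x_1,\ldots,x_n]$ we may take $b=n-1$. The following lemma is a quantitative form of~\cite[Corollary~4.1]{DD20}.

\begin{lemma}\label{lem:transfer}
Let $0<\eps<h$, and suppose that $I^{(s)}\subset\overline{I^r}$ whenever $s\ge(h-\eps)r$. Then
\[
\wrho(I)\le h-\eps,\qquad \rho(I)\le h-\frac{\eps}{hb+1},\qquad I^{(hr-h+1)}\subset I^r\ \text{ for } r\ge\frac{h(b+1)}{\eps}.
\]
\end{lemma}
\begin{proof}
If $I^{(s)}\not\subset I^r$, then $I^{(s)}\not\subset\overline{I^{r+b}}$, so
\begin{equation}\label{eq:noncontainment}
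s<(h-\eps)(r+b)\le(h-\eps)r+hb.
\end{equation}
Replacing $(s,r)$ by $(st,rt)$ and letting $t\to\infty$ gives the first claim. Taking $s=hr-h+1$ gives the third. Uniform containment gives $s\le hr-1$. Adding $hb$ times this inequality to~\eqref{eq:noncontainment} yields $(hb+1)s<(hb+1)hr-\eps r$, which gives the second.
\end{proof}

A map from $R$ to a discrete valuation ring defines an order function $v$ on $R$. We write $v(I)$ for its least value on $I$. As in~\cite{DFMS19}, we approach resurgence through inequalities of the form
\begin{equation}\label{eq:star}
(h-\eps)\,v(f)\ \ge\ s\,v(I)\qquad\text{for all } s\ge1 \text{ and } f\in I^{(s)}.
\end{equation}
If $R$ is a domain and~\eqref{eq:star} holds for the finitely many Rees valuations of $I$, then the hypothesis of Lemma~\ref{lem:transfer} holds.

Now let $R=K[x_1,\ldots,x_n]$, and put $W=K[[t]]$ and $L=\Frac(W)$. An \textit{arc} is a $K$-algebra map $\gamma:R\to W$. On any finite set of elements, a Rees valuation agrees with the order function of an arc: take a curve transversal to the corresponding divisor on the normalized blowup at a general point. So it suffices to prove~\eqref{eq:star} for arcs.

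If~\eqref{eq:star} fails for $\gamma$, then it fails for every arc congruent to $\gamma$ modulo a high power of $t$. We may therefore assume that the $\gamma(x_i)$ are polynomials, that $\gamma(I)\ne0$, and that $\gamma$ does not kill any one prescribed nonzero polynomial. There is nothing to prove when $v(I)=0$. After a translation we thus always assume that $\gamma$ is centered at the origin $\m$ and that $I\subset\m$.

For $P\in\Ass(R/I)$, let $\ell_P$ be the length of the largest finite length submodule of $(R/I)_P$. Define
\[
e(I)=\max_{\mathfrak n}\sum_{P\in\Ass(R/I),\ P\subset\mathfrak n}\ell_P\cdot e\big((R/P)_{\mathfrak n}\big),
\]
where $\mathfrak n$ runs over the maximal ideals of $R$ and $e(\cdot)$ on the right is Hilbert--Samuel multiplicity. If $I$ is unmixed, this is the largest multiplicity of $R/I$ at a point. We will use the containment
\begin{equation}\label{eq:product}
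\prod_{P\in\Ass(R/I)}P^{\ell_P}\subset I .
\end{equation}
The corresponding product annihilates any finitely generated module $M$, by induction on the number of associated primes. Indeed, if $P$ is minimal in $\Ass M$, then $P^{\ell_P}M$ is a submodule of $M$ which vanishes at $P$.

\section{Every ideal has expected resurgence}\label{sec:expected}

To treat all characteristics at once we use the following form of the Brian\c{c}on--Skoda theorem.

\begin{theorem}\label{thm:BCM}
Every complete Noetherian local domain $S$ has a balanced big Cohen--Macaulay algebra $B$ such that $\overline{J^h}\subset JB$ for each ideal $J\subset S$ generated by $h$ elements.
\end{theorem}

This is~\cite{HH92} with~\cite[Theorem~7.1]{HH95} in characteristic $p$, \cite[Theorem~7.14]{AS07} in equal characteristic zero, and~\cite{Bha20} with~\cite{RS24} in mixed characteristic. If $S$ is module-finite over a regular local subring $T$, then $B$ is faithfully flat over $T$.

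The first step in the next proof is Murayama's argument for uniform containment~\cite{Mur22}. The second step cancels the auxiliary factor.

\begin{proposition}\label{prop:line}
Let $R$ be a regular domain, and assume that the associated primes of $I$ have infinite residue fields. Let $R\to T$ be a flat map to a complete regular local ring with regular system of parameters $t,y_1,\ldots,y_m$. Let $v$ be the order function of $T/(y_1,\ldots,y_m)$. Suppose that $0<v(I)<\infty$ and that
\[
y_1^a\in I^kT+(y_2,\ldots,y_m)
\]
for some positive integers $a,k$. Then~\eqref{eq:star} holds for $v$ with $\eps=k/a$.
\end{proposition}
\begin{proof}
Put $\nu=v(I)$ and $y=y_1$. We have $k\le a$, since $IT$ is a proper ideal. Choose $g\in I^kT$ congruent to $y^a$ modulo $(y_2,\ldots,y_m)$, and let $0\ne f\in I^{(s)}$. For $N>a$ put
\[
i=\lfloor (N-1)/a\rfloor,\qquad j=\lceil (hN-ik)/s\rceil.
\]
We will show that $j\,v(f)\ge N\nu$. Dividing by $N$ and letting $N\to\infty$ then gives~\eqref{eq:star}.

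Let $S=T[u,w]$ be a domain with $u^N=f^j$ and $w^N=g^i$, and take $B$ as in Theorem~\ref{thm:BCM}. For $P\in\Ass(R/I)$, choose $J_P\subset I$, generated by $h$ elements, such that $J_PR_P$ is a reduction of $IR_P$. Choose $c\notin P$ with $cf\in I^s$ and $cI\subset\overline{J_P}$. Since $js+ik\ge hN$, for large $M$ we have $(c^Muw)^N\in\overline{J_P^{hN}S}$. Hence
\[
c^Muw\in\overline{J_P^hS}\subset IB.
\]
So the annihilator in $R$ of the class of $uw$ in $B/IB$ lies in no associated prime of $I$. It therefore contains a nonzerodivisor on $R/I$. As $B$ is flat over $R$, we conclude that
\[
uw\in IB\subset(t^\nu,y_1,\ldots,y_m)B.
\]

Now work in $B'=B/(y_2,\ldots,y_m)B$, which is faithfully flat over the two-dimensional regular ring $T'=T/(y_2,\ldots,y_m)$. Put $\alpha=ia$ and $\theta=\alpha/N<1$. In $B'$ we have
\[
w^N=y^{\alpha},\qquad uw=t^\nu\beta+y\beta'
\]
for some $\beta,\beta'$. For real $\lambda$, write $[\lambda]$ for the ideal $y^{\max(0,\lceil\lambda\rceil)}B'$. Then $w^l\in[\theta l-\alpha]$ for all $l\ge0$. Since $\theta<1$, expanding gives
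\[
t^{\nu l}\beta^l=(uw-y\beta')^l\in[\theta l-\alpha].
\]
By flatness $t$ is a nonzerodivisor modulo each power of $y$, so $\beta^l\in[\theta l-\alpha]$.

For a positive integer $r$, consider
\[
f^{jr}y^{\alpha r}=(uw)^{Nr}=\sum_{l=0}^{Nr}\binom{Nr}{l}(t^\nu\beta)^{Nr-l}(y\beta')^l .
\]
The $l$-th term lies in $[\alpha r-\alpha+(1-\theta)l]$. It is thus divisible by $y^{\alpha r+1}$ when $l\ge l_0:=\lceil(\alpha+1)/(1-\theta)\rceil$. For large $r$, the other terms are divisible by $t^{\nu(Nr-l_0)}$. By faithful flatness,
\[
f^{jr}y^{\alpha r}\in\big(t^{\nu(Nr-l_0)},\,y^{\alpha r+1}\big)T',
\]
and therefore $f^{jr}\in(t^{\nu(Nr-l_0)},y)T'$. So $jr\,v(f)\ge\nu(Nr-l_0)$. Since $l_0$ does not depend on $r$, we obtain $j\,v(f)\ge N\nu$.
\end{proof}

The hypothesis of Proposition~\ref{prop:line} forces $IT$ to have height at least two, so we must first remove divisorial components.

\begin{lemma}\label{lem:divisor}
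Suppose $R$ is factorial, and write $I=\phi I_1$, where $\phi$ is the greatest common divisor of the elements of $I$. Let $\eps\le h-1$. If $I_1=R$, or if~\eqref{eq:star} holds for $I_1$ with the same $h$, then~\eqref{eq:star} holds for $I$. Moreover $\Ass(R/I_1)\subset\Ass(R/I)$, and in a polynomial ring $e(I_1)\le e(I)$.
\end{lemma}
\begin{proof}
The last sentence follows from $R/I_1\cong\phi R/I\subset R/I$. Suppose $cf\in\phi^sI_1^s$, where $c$ is a nonzerodivisor on $R/I$. Then $c$ is coprime to $\phi$, so $f=\phi^sf_1$ with $f_1\in I_1^{(s)}$. Hence $(h-\eps)v(f)\ge s\,v(\phi)+s\,v(I_1)=s\,v(I)$.
\end{proof}

For radical ideals, the next theorem is~\cite[Theorem~1.2]{BHM26}. That proof also removes divisors, uses a Cohen factorization, and perturbs by an element of $I$, but it proceeds through monomial degenerations and test ideals.

\begin{theorem}\label{thm:regular}
Every ideal $I$ of big height $h\ge2$ in a regular ring has $\rho(I)<h$.
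\end{theorem}
\begin{proof}
We may assume that $R$ is a domain. After replacing $R$ by $R[X]$, we may also assume that the associated primes of $I$ have infinite residue fields. By Lemma~\ref{lem:transfer}, it suffices to find for each Rees valuation $v$ some $\eps>0$ satisfying~\eqref{eq:star}. Localize at the center of $v$. By Lemma~\ref{lem:divisor}, we may assume that $I$ has height at least two.

Let $V$ be the completed valuation ring of $v$. By~\cite[Theorem~1.1]{AFH94}, the local map $R\to V$ factors as $R\to T\to V$, where $T$ is complete local and flat over $R$ with regular closed fiber, and $T\to V$ is surjective. Then $T$ is regular, say with maximal ideal $\mathfrak n$ and dimension $m+1$. The kernel $Q$ of $T\to V$ is generated by $m$ members of a regular system of parameters.

We have $\dim T/IT\le m-1$, and $IT+Q$ is $\mathfrak n$-primary. Choose $y_m,\ldots,y_2\in Q$ successively by prime avoidance, taking $y_i$ outside $\mathfrak nQ+(y_{i+1},\ldots,y_m)$ and outside the non-maximal minimal primes of $IT+(y_{i+1},\ldots,y_m)$. Then $IT+(y_2,\ldots,y_m)$ is $\mathfrak n$-primary, and $Q=(y_1,\ldots,y_m)$ for some $y_1$. So Proposition~\ref{prop:line} applies with $k=1$ and some $a$.
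\end{proof}

In a polynomial ring, the classical Chow form lets us bound $a/k$ independently of the arc.

\begin{lemma}\label{lem:chow}
Let $I\subset K[x_1,\ldots,x_n]$ have height at least two, and let $\gamma$ be an arc centered at the origin. There is a nonzero $u\in K^n$ such that, under the map $R\to W[[y]]$ given by $x_i\mapsto\gamma(x_i)+u_iy$, we have $y^{e(I)}\in\overline{IW[[y]]}$.
\end{lemma}
\begin{proof}
Choose general linear coordinates. Let $P\subset\m$ be an associated prime of $I$, of height $c\ge2$, and put $e_P=e((R/P)_\m)$. We show that $y^{e_P}\in\overline{PW[[y]]}$ for general $u\in K^2\times\{0\}$. The lemma then follows from~\eqref{eq:product}, since primes not contained in $\m$ extend to the unit ideal.

The ring $C=K[[x]]/PK[[x]]$ is finite and torsion-free of rank $e_P$ over $A=K[[x_{c+1},\ldots,x_n]]$. For $\lambda\in K^c$, write $\lambda\cdot x=\lambda_1x_1+\cdots+\lambda_cx_c$. Let $\chi_\lambda$ be the characteristic polynomial of multiplication by $\lambda\cdot x$ on $C\otimes_A\Frac(A)$. Simultaneous triangularization gives
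\[
\chi_\lambda(X)=\prod_{j=1}^{e_P}(X-\lambda\cdot p_j),
\]
where the vectors $p_j$ do not depend on $\lambda$ and have entries integral over $A$. Since $A$ is normal, $\chi_\lambda\in A[X]$. By the Cayley--Hamilton theorem, $\chi_\lambda(\lambda\cdot x)\in PK[[x]]$.

Extend $\gamma|_A$ to the entries of the $p_j$, with values in a discrete valuation ring $W'$ finite over $W$. Put $q_j=\gamma(p_j)-(\gamma(x_1),\ldots,\gamma(x_c))$. Viewing $u$ as a vector in $K^c$, we obtain
\[
\prod_{j=1}^{e_P}\lambda\cdot(yu-q_j)\in PW'[[y]]\qquad\text{for all }\lambda\in K^c .
\]
Each nonzero $q_j$ is a multiple of a vector with nonzero reduction in $K^c$. Choose $u$ parallel to none of these reductions. Then for each $j$ some linear form over $W'$ kills $q_j$ and takes the value $1$ on $u$. So $y$ lies in the ideal generated by the entries of $yu-q_j$.

Let $\omega$ be any valuation which is nonnegative on $W'[[y]]$. For general $\lambda$, the value $\omega(\lambda\cdot(yu-q_j))$ is the least value of an entry of $yu-q_j$, so it is at most $\omega(y)$. Hence $\omega(PW'[[y]])\le e_P\,\omega(y)$. Thus $y^{e_P}$ is integral over $PW'[[y]]$, and therefore over $PW[[y]]$.
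\end{proof}

\begin{theorem}\label{thm:general}
Let $I\subset K[x_1,\ldots,x_n]$ be any ideal of big height $h\ge2$, and put $e=e(I)$. Then $I^{(s)}\subset\overline{I^r}$ whenever $s\ge(h-1/e)r$. Consequently
\[
\wrho(I)\le h-\frac1e,\qquad \rho(I)\le h-\frac1{hne},\qquad I^{(hr-h+1)}\subset I^r\ \text{ for } r\ge hne .
\]
\end{theorem}
\begin{proof}
We prove~\eqref{eq:star} for an arc $\gamma$, with $\eps=1/e$. By Lemma~\ref{lem:divisor} we may assume that $I$ has height at least two. Change coordinates so that the vector in Lemma~\ref{lem:chow} is $u=(1,0,\ldots,0)$. Put $T=W[[x_1,\ldots,x_n]]$ and $y_i=x_i-\gamma(x_i)$. Then $y_1^e$ is integral over $I$ in $T/(y_2,\ldots,y_n)$. So there is a constant $k_0$ with
\[
y_1^{e(k+k_0)}\in I^kT+(y_2,\ldots,y_n)\qquad\text{for all }k\ge1 .
\]
Apply Proposition~\ref{prop:line} and let $k\to\infty$. The remaining assertions follow from Lemma~\ref{lem:transfer} with $b=n-1$.
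\end{proof}

\section{The optimal bound for Cohen--Macaulay ideals}\label{sec:main}

Theorem~\ref{thm:general} uses a single direction transversal to the arc. To use all directions, we need a cone which is very singular along $V(I)$ but whose equation still contains a balanced monomial. We find it by counting dimensions, using two classical results.

The first is due to Chardin~\cite{Cha89}. A geometrically reduced projective scheme of pure dimension $\delta$ and degree $d$ imposes at most $d\binom{D+\delta}{\delta}$ conditions on forms of degree $D$. The second is due to Gr\"unbaum~\cite{Gru60}. A closed half-space which contains the centroid of a convex body of dimension $m-1$ contains at least the fraction $(\frac{m-1}{m})^{m-1}$ of its volume.

The next lemma is similar in spirit to the inequality of de Fernex, Ein, and Musta\c{t}\u{a}~\cite{dFEM04} between multiplicity and log canonical threshold.

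\begin{lemma}\label{lem:cone}
Let $Z\subset\PP^{m-1}_L$ be geometrically reduced, of pure codimension $c\ge1$ and degree at most $d$. Suppose that $\mu>0$ satisfies
\begin{equation}\label{eq:mu}
d\binom{m-1}{c}\left(\frac{\mu}{m}\right)^{c}<\left(\frac{m-1}{m}\right)^{m-1}.
\end{equation}
Then for some $M\ge1$ there is a form $\Psi\in W[y_1,\ldots,y_m]$ of degree $mM$, with multiplicity at least $\mu M$ along $Z$, whose reduction modulo $t$ has lexicographic leading monomial $(y_1\cdots y_m)^M$.
\end{lemma}
\begin{proof}
Let $N$ be large and put $k=\lceil\mu N\rceil$. Let $U$ be the $W$-module of forms of degree $mN$ with multiplicity at least $k$ along $Z$. Over $\overline L$, choose $c$ directions transversal to the affine cone over $Z$ at a general point of each component. A form has multiplicity at least $k$ along $Z$ exactly when its divided derivatives of order less than $k$ in these directions vanish on $Z$. By Chardin's bound, $U$ has corank at most
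\[
\binom{k+c-1}{c}\,d\,\binom{mN+m-1-c}{m-1-c}.
\]
As $N\to\infty$, the ratio of this number to the number $\binom{mN+m-1}{m-1}$ of all monomials of degree $mN$ tends to the left side of~\eqref{eq:mu}.

The module $U$ is saturated, so its reduction modulo $t$ has codimension equal to the corank of $U$. Let $E$ be the set of exponents of the leading monomials of the nonzero elements of this reduction. It is a set of lattice points in the simplex $\{\mathbf a\in\mathbb R_{\ge0}^m:\sum a_i=mN\}$. The number of lattice points it omits is the corank of $U$.

Suppose that the centroid $(N,\ldots,N)$ is not in the convex hull of $E$. Then some closed half-space containing the centroid misses $E$. By Gr\"unbaum's theorem, this half-space contains at least the fraction $(\frac{m-1}m)^{m-1}-O(1/N)$ of the lattice points of the simplex, where the error is uniform over all half-spaces. For large $N$ this contradicts~\eqref{eq:mu}.

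Hence there are $\mathbf a_1,\ldots,\mathbf a_l\in E$, possibly repeated, with sum $(lN,\ldots,lN)$. Take $M=lN$, and let $\Psi$ be the product of corresponding elements of $U$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I\subset R=K[x_1,\ldots,x_n]$ be a radical ideal of pure height $h\ge2$. Define $\eps$ in either of the following ways.
\begin{enumerate}
\item If $R/I$ is Cohen--Macaulay and $e(I)\le e$, let $\eps=(h-1)\,e^{-1/(h-1)}$.
\item If the projective closure of $V(I)$ has degree $d$, let $\eps=\frac13(h-1)\,d^{-1/(h-1)}$.
\end{enumerate}
Then $I^{(s)}\subset\overline{I^r}$ whenever $s\ge(h-\eps)r$. Consequently
\[
\wrho(I)\le h-\eps,\qquad \rho(I)\le h-\frac{\eps}{hn},\qquad I^{(hr-h+1)}\subset I^r\ \text{ for } r\ge \frac{hn}{\eps}.
\]
In case \textup{(1)} we have $\wrho(I)\le 1+\log e$.
\end{theorem}

\begin{proof}
The last claim follows from $1-e^{-1/(h-1)}\le(\log e)/(h-1)$. By Section~\ref{sec:background}, the others follow once we prove~\eqref{eq:star} for an arc $\gamma$ centered at the origin. In case (1) we will use the hypotheses only at the origin.

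\smallskip
\noindent\textit{Step 1: Reduction to positive characteristic.}
Suppose that $K$ has characteristic zero and that~\eqref{eq:star} fails for $f\in I^{(s)}$ and a polynomial arc $\gamma$ with $\gamma(I)\ne0$. Choose a nonzerodivisor $g$ on $R/I$ with $gf\in I^s$, and spread these data out over a finitely generated $\mathbb Z$-subalgebra of $K$. By generic freeness and constructibility, the geometric fiber over a general closed point has the following properties:
\begin{itemize}
\item $I$ is radical of pure height $h$, and $g$ is a nonzerodivisor modulo $I$;
\item $V(I)$ has the same degree and the same multiplicity at the origin, and it is Cohen--Macaulay there if it was before;
\item the orders $v(f)$ and $v(I)$ are unchanged.
\end{itemize}
So~\eqref{eq:star} fails in positive characteristic as well. From now on $K$ has characteristic $p>0$.

\smallskip
\noindent\textit{Step 2: A family over the arc.}
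Put $\nu=v(I)$. We construct a polynomial ring $T=W[y_1,\ldots,y_m]$, a map $\sigma:R\to T$ congruent to $\gamma$ modulo $(y_1,\ldots,y_m)$, and an ideal $J\subset T$ such that:
\begin{enumerate}
\item[(a)] $T/J$ is flat over $W$, and its generic fiber $Y\subset\A^m_L$ is geometrically reduced of pure codimension $h$;
\item[(b)] $\sigma(I^{(s)})\subset J^{(s)}$ for all $s$;
\item[(c)] $J\subset(t^\nu,y_1,\ldots,y_m)$.
\end{enumerate}

In case (2), take $m=n$, $T=W[x_1,\ldots,x_n]$, $y_i=x_i-\gamma(x_i)$, and $J=IT$. Then (a)--(c) are clear, and $Y$ has degree $d$.

In case (1), choose general linear coordinates and put $z=(x_{h+1},\ldots,x_n)$. The projection $V(I)\to\A^{n-h}$ given by $z$ is finite, and it is \'etale over the locus where some nonzero $\Delta\in K[z]$ does not vanish. We may assume that $\gamma(\Delta)\ne0$. The completion $C$ of $R/I$ at the origin is a direct factor of $(R/I)\otimes_{K[z]}K[[z]]$. Since $C$ is Cohen--Macaulay, it is free over $K[[z]]$, of rank equal to its multiplicity.

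Take $m=h$, $T=W[x_1,\ldots,x_h]$, and $y_i=x_i-\gamma(x_i)$. Let $\sigma$ fix $x_1,\ldots,x_h$ and send $z$ to $\gamma(z)$. Let $J$ be the kernel of the surjection $T\to C\otimes_{K[[z]]}W$. Then $T/J$ is free over $W$ and $Y$ is \'etale over $L$ of degree at most $e$, so (a) holds. As $V(I)$ is smooth where $\Delta\ne0$, the ideals $I^{(s)}$ and $I^s$ agree after inverting $\Delta$. This gives (b). Finally, $\gamma$ induces a map $C\otimes_{K[[z]]}W\to W/t^\nu W$ which kills the $y_i$. This gives (c).

\smallskip
\noindent\textit{Step 3: The cone.}
Since $\sigma(I)\subset J$ and $\gamma(I)\ne0$, the point $y=0$ does not lie on $Y$. Projecting the closure of $Y$ from this point gives a geometrically reduced scheme $Z\subset\PP^{m-1}_L$ of pure codimension $c=h-1$ and degree at most $\deg Y$. The affine cone over $Z$ contains $Y$.

Fix $0<\mu<\eps$. We check that~\eqref{eq:mu} holds. In case (1) we have $m=c+1$, and~\eqref{eq:mu} reads $e\mu^c<c^c$, which is true. In case (2) the left side of~\eqref{eq:mu} is at most $(c/3)^c/c!\le1/3$, while the right side exceeds $1/3$.

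Let $\Psi$ and $M$ be given by Lemma~\ref{lem:cone}. Then $\Psi$ has multiplicity at least $\mu M$ along $Y$, so $\Psi\in J^{(\lceil\mu M\rceil)}$ by (a).

\smallskip
\noindent\textit{Step 4: Frobenius.}
Let $q$ be a power of $p$. By (a), $J$ is radical of pure height $h$. Hence $J^{(hq)}\subset J^{[q]}$, as in~\cite{HH02}: the containment holds at each minimal prime by the pigeonhole principle, and $J^{[q]}$ has no other associated primes because Frobenius is flat.

Let $f\in I^{(s)}$. For $q>M$ put
\[
i=\left\lfloor\frac{q-1}{M}\right\rfloor,\qquad j=\left\lceil\frac{hq-\mu(q-M)}{s}\right\rceil .
\]
Then $js+i\mu M\ge hq$, so (b) and (c) give
\[
\sigma(f)^j\,\Psi^i\in J^{[q]}\subset(t^{\nu q},y_1^q,\ldots,y_m^q).
\]
Consider the coefficient of $(y_1\cdots y_m)^{iM}$ on the left. Since $iM<q$, it is divisible by $t^{\nu q}$. On the other hand, $\Psi^i$ is homogeneous and contains this monomial with a unit coefficient. So the coefficient in question is $\gamma(f)^j$ times a unit, and $j\,v(f)\ge q\nu$. Letting $q\to\infty$ gives $(h-\mu)v(f)\ge s\nu$. Letting $\mu\to\eps$ gives~\eqref{eq:star}.
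\end{proof}

\begin{corollary}
Let $I$ be the ideal of any $e$ distinct points in $\PP^h$, where $h\ge2$. Then $I^{(s)}\subset I^r$ whenever $s\ge(1+\log e)(r+h)$, and $I^{(hr-h+1)}\subset I^r$ whenever $r\ge\frac{h(h+1)}{h-1}\,e^{1/(h-1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}(1) with $n=h+1$, and use $\overline{I^{r+h}}\subset I^r$.
\end{proof}

\subsection{Sharpness}

Lower bounds come from a standard observation. If $f\in I^{(m)}$ and $v$ is an order function with $0<v(f)<\infty$, then taking powers of $f$ shows that
\begin{equation}\label{eq:lower}
\wrho(I)\ge m\,v(I)/v(f).
\end{equation}

\begin{theorem}\label{thm:sharp}
Suppose that $K$ has characteristic zero. Let $h\ge2$, $a\ge2$, and $e=a^{h-1}$. Let $\rho^*$ be the supremum of $\wrho(I)$ over the radical ideals of unions of $e$ smooth curves in $\A^{h+1}$. Then
\[
h-\frac ha\ \le\ \rho^*\ \le\ h-\frac{h-1}{a}=h-(h-1)e^{-1/(h-1)},
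\]
and the upper bound is an equality when $a$ divides $h-1$.
\end{theorem}
\begin{proof}
Reduced curves are Cohen--Macaulay, so the upper bound follows from Theorem~\ref{thm:main}(1).

Put $c=h-1$ and $R=K[\tau,x_1,\ldots,x_c,y]$. Fix $1\le k\le a$, and let $F=(x_1+\cdots+x_c)^k$. Given $m\ge1$, put $j=\lceil a(m+c)/k\rceil$ and choose $N>j$. Let $I$ be the ideal of the union of the $e$ smooth curves
\[
x=\tau^N\xi,\qquad y=\tau^{Nk-1}F(\xi),
\]
where $\xi$ runs over the $c$-tuples of $a$-th roots of unity. Let $v$ be the order function of the arc $\tau=x=0$, $y=t$. Put $\mathfrak q=(x_1^a,\ldots,x_c^a)$.

We first bound $\nu=v(I)$ from below. The ideal $I$ is homogeneous when $\tau,x_i,y$ have weights $1,N,Nk-1$. So it contains a homogeneous element in which $y^\nu$ has coefficient $1$. Every other monomial $\tau^ix^\beta y^l$ of this element has $|\beta|<(\nu-l)k$. Substituting $\tau=1$ and $y=F$, we obtain a polynomial in $x$ with leading form $F^\nu$ which vanishes at every $\xi$. It lies in $(x_1^a-1,\ldots,x_c^a-1)$, so $F^\nu\in\mathfrak q$. In characteristic zero this forces $\nu k>c(a-1)$.

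Next we construct an element of $I^{(m)}$. The ideal $I$ contains $g=F-\tau y$ and the binomials $x_i^a-\tau^{Na}$. For $l\le m$, the form $F^{j-l}$ has degree at least $a(m-l+c)$, so it lies in $\mathfrak q^{m-l}$. Therefore
\[
(\tau y)^j=(F-g)^j\in(x_1^a,\ldots,x_c^a,g)^m .
\]
In an expression witnessing this membership, replace each generator $x_i^a$ by $x_i^a-\tau^{Na}$. The result is an element of $I^m$ congruent to $(\tau y)^j$ modulo $\tau^{Na}$. It thus equals $\tau^jf$, where $f\equiv y^j$ modulo $\tau$. Since $\tau$ is a nonzerodivisor on $R/I$, we have $f\in I^{(m)}$, and $v(f)=j$.

By~\eqref{eq:lower}, $\rho^*\ge m\nu/j$. Letting $m\to\infty$ gives
\[
\rho^*\ge\frac ka\left(\left\lfloor\frac{c(a-1)}{k}\right\rfloor+1\right).
\]
For $k=a-1$ the right side is $h-h/a$. If $a$ divides $c$, then for $k=a$ it is $h-(h-1)/a$.
\end{proof}

For $h=2$, this shows that the bound $2-1/e$ of Theorem~\ref{thm:general} is within $1/e$ of the optimum for every $e$. For $a=2$ and $h$ odd it gives $\rho^*=1+\frac12\log_2e$, so the logarithmic growth in~\eqref{eq:main} does occur.

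\begin{example}\label{ex:nonCM}
Inequality~\eqref{eq:main} can fail when $R/I$ is not Cohen--Macaulay. Let $X=(x_{ij})$ be a generic $N\times N$ matrix, let $R=K[x_{ij},a_i,b_j]$, and put
\[
I=(x_{ij})\cap(x_{ij}-a_ib_j).
\]
This ideal defines two smooth varieties of codimension $N^2$, so $e(I)=2$. It is homogeneous when the $x_{ij}$ have weight two and the other variables have weight one. No nonzero linear form in the $x_{ij}$ vanishes on the second component, so $I\subset\m^2$.

On the other hand, $X$ has rank at most one on both components, so $\det X\in I^{(N-1)}$. Applying~\eqref{eq:lower} to the $\m$-adic order gives $\wrho(I)\ge2(N-1)/N$. For $N\ge7$ this exceeds $1+\log2$.
\end{example}

\section{Additional remarks}\label{sec:remarks}

\begin{remark}
In~\cite[Question~4.22]{DD20} it is asked whether $I^{(hr-h)}\subset\overline{I^r}$ for all $r\ge\beta$, with $\beta$ depending only on $R$. Theorem~\ref{thm:general} shows that $\beta=h\,e(I)$ works for every ideal. For arbitrary ideals some dependence on $I$ is necessary. Indeed, for radical $I$ such a containment implies $\wrho(I)\le h-1/r$ by~\cite[Theorem~4.5]{DD20}. So by Theorem~\ref{thm:sharp}, a value of $\beta$ valid for all reduced curves of multiplicity at most $e$ in $\A^3_{\mathbb C}$ is at least $e/2$.
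\end{remark}

\begin{remark}
The expression in~\eqref{eq:main} also occurs in combinatorial optimization. Consider a set cover problem in which each element lies in at most $h$ sets and each set has at most $e$ elements. Saket and Sviridenko~\cite{SS12} round its linear relaxation with approximation ratio $h-(h-1)e^{-1/(h-1)}$. For a squarefree monomial ideal and a monomial valuation, $v(I)$ and $\lim v(I^{(s)})/s$ are the integral and fractional optima of a set cover problem. So Theorem~\ref{thm:main}(1) may be viewed as an algebraic analogue of their bound.
\end{remark}

\begin{remark}
The rationality theorem~\cite[Theorem~3.7]{DD20} holds for a nonzero proper ideal $I$ in any Noetherian domain, without the finiteness of integral closures assumed in~\cite[Remark~5.5]{DD20}. See~\cite{HKNN23} for related results on graded families.

To see this, suppose that the symbolic Rees algebra of $I$ is Noetherian. Choose $c$ such that $\mathfrak a=I^{(c)}$ satisfies $I^{(cm)}=\mathfrak a^m$ for all $m$. Let $k/l>0$ be the minimum of $v(\mathfrak a)/v(I)$ over the Rees valuations of $I$, and put $\lambda=cl/k$. By~\eqref{eq:lower}, $\wrho(I)\ge\lambda$. Since $\mathfrak a^l$ is integral over $I^k$, there is a constant $j_0$ with $\mathfrak a^{l(j+j_0)}\subset I^{kj}$ for all $j$. Hence $I^{(s)}\not\subset I^r$ implies $s\le\lambda r+C$ for a constant $C$.

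It follows that $\wrho(I)=\lambda$. As in~\cite[Proposition~2.2]{DD20}, either $\rho(I)=\lambda$ or the supremum defining $\rho(I)$ is attained. Both invariants are therefore rational. The hypothesis on the symbolic Rees algebra cannot be omitted: Nagata's conjecture, proved in the recent preprint~\cite{OAI26}, yields ideals of points with irrational resurgence~\cite[Remark~5.2]{DD20}.
\end{remark}

Our results leave three things undetermined. We know the exact optimum in~\eqref{eq:main} only for the pairs $(h,e)$ singled out in Theorem~\ref{thm:sharp}. For ideals of height $h\ge3$ which are neither homogeneous nor Cohen--Macaulay, our bound in terms of multiplicity gives only a gap of $1/e$. In mixed characteristic we have no uniform bound.

\begin{question}
Is $\wrho(I)\le2-2/e$ for every radical ideal of pure height two with $e(I)=e\ge2$? For fixed $h$, is $h-\wrho(I)$ bounded below by a positive constant times $e^{-1/(h-1)}$, for every radical ideal of pure height $h$ and multiplicity at most $e$ in a regular ring?
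\end{question}

\begin{thebibliography}{99}

\bibitem{AS07} M.~Aschenbrenner and H.~Schoutens, \textit{Lefschetz extensions, tight closure and big Cohen--Macaulay algebras}, Israel J. Math. \textbf{161} (2007), 221--310.

\bibitem{AFH94} L.~Avramov, H.-B.~Foxby, and B.~Herzog, \textit{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{Bha20} B.~Bhatt, \textit{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BHM26} S.~Bisui, T.~H.~H\`a, and D.~Mahato, \textit{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem{BH10} C.~Bocci and B.~Harbourne, \textit{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. \textbf{19} (2010), 399--417.

\bibitem{Cha89} M.~Chardin, \textit{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

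\bibitem{dFEM04} T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \textit{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem{DD20} M.~DiPasquale and B.~Drabkin, \textit{On resurgence via asymptotic resurgence}, arXiv:2003.06980.

\bibitem{DFMS19} M.~DiPasquale, C.~Francisco, J.~Mermin, and J.~Schweig, \textit{Asymptotic resurgence via integral closures}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6655--6676.

\bibitem{ELS01} L.~Ein, R.~Lazarsfeld, and K.~Smith, \textit{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem{G18} E.~Grifo, \textit{A stable version of Harbourne's Conjecture and the containment problem for space monomial curves}, arXiv:1809.06955.

\bibitem{GHM20} E.~Grifo, C.~Huneke, and V.~Mukundan, \textit{Expected resurgences and symbolic powers of ideals}, J. Lond. Math. Soc. \textbf{102} (2020), 453--469.

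\bibitem{Gru60} B.~Gr\"unbaum, \textit{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{GHV13} E.~Guardo, B.~Harbourne, and A.~Van Tuyl, \textit{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. \textbf{246} (2013), 114--127.

\bibitem{HKNN23} T.~H.~H\`a, A.~Kumar, H.~D.~Nguyen, and T.~T.~Nguyen, \textit{Resurgence number of graded families of ideals}, arXiv:2308.16410.

\bibitem{HH92} M.~Hochster and C.~Huneke, \textit{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem{HH95} M.~Hochster and C.~Huneke, \textit{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem{HH02} M.~Hochster and C.~Huneke, \textit{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

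\bibitem{HS06} C.~Huneke and I.~Swanson, \textit{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem{MS18} L.~Ma and K.~Schwede, \textit{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. \textbf{214} (2018), 913--955.

\bibitem{Mur22} T.~Murayama, \textit{Closure-theoretic proofs of uniform bounds on symbolic powers in regular rings}, arXiv:2205.01153.

\bibitem{OAI26} OpenAI, \textit{Nagata's conjecture for plane curves}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{RS24} S.~Rodr\'iguez-Villalobos and K.~Schwede, \textit{The Brian\c{c}on--Skoda theorem via weak functoriality of big Cohen--Macaulay algebras}, arXiv:2406.02433.

\bibitem{SS12} R.~Saket and M.~Sviridenko, \textit{New and improved bounds for the minimum set cover problem}, APPROX/RANDOM 2012, Lecture Notes in Comput. Sci. 7408, Springer, 2012, 288--300.

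\end{thebibliography}

\end{document}
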